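# FALSE VACUA AND THE COMPLEXITY OF SYMMETRY BREAKING IN NON-ABELIAN KALUZA-KLEIN THEORIES

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The scalar potential obtained by reducing an invariant gauge field over a compact symmetric space $\mathcal G/\mathcal H$ is analysed. It is shown that, among the spaces with $\operatorname{rank}\mathcal G=\operatorname{rank}\mathcal H$, the two-sphere is the only one for which the vacuum is always unique.

Over each of the others, any graph of minimum degree at least two can be encoded in an $SU(N)$ model of polynomial size. The potential has a local minimum for every cut of the graph, and the depth of that minimum measures the cut. Exponentially many false vacua therefore occur, and finding either the vacuum energy or the unbroken gauge group is NP-hard. The same is proved for all spheres of dimension at least six.

# 1. INTRODUCTION

## 1.1 Higgs Fields from Extra Dimensions

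Forgács and Manton [1] showed that a $\mathcal G$-invariant gauge field with internal space $\mathcal G/\mathcal H$ reduces to a Yang-Mills-Higgs system. Its quartic potential $V$ is fixed by a homomorphism $\psi$ from $\mathcal H$ to the gauge group $\mathcal Y$.

Two general facts about $V$ are known [2, 3, 4]. If $\psi$ extends to $\mathcal G$, the minimum of $V$ is zero. If $\mathcal G/\mathcal H$ is symmetric, the origin is unstable. Vacua have also been computed in particular families [5], more recently over $\mathbb{CP}^1$ and $\mathbb{CP}^2$ by Dolan and Szabo [6] and by Iso, Kitazawa and Suyama [7]. The general minimisation is regarded as difficult [4].

For symmetric internal spaces, Matos [8] arrived at the form
$$V=\tfrac14c\,(\|\phi\|^2-v)^2+\beta, \tag{1}$$
in which every local minimum is global. His derivation takes the commutators of the scalar fields to lie in the image of the Lie algebra of $\mathcal H$, which need not happen.

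## 1.2 The Vacuum Problem

We determine, for all spaces of equal rank, how much of the picture (1) survives. This is the class used in models with chiral fermions [3].

Below, $\mathcal C$ is the reduced gauge group and $V_0=V(0)$. A *false vacuum* is a local minimum that is not global. For a colouring $\sigma$ of the vertices of a graph by two colours $\mathrm h,\mathrm v$, we write $\operatorname{cut}(\sigma)$ for the number of edges whose ends have different colours.

**Theorem.** *Let $\mathcal G/\mathcal H$ be a fixed simply connected compact symmetric space with its Killing metric.*

**A.** *If $\mathcal G/\mathcal H=S^2$, then for every compact connected $\mathcal Y$ and every $\psi$ the local minima of $V$ form a single $\mathcal C$-orbit.*

**B.** *Let $\mathcal G/\mathcal H$ be any other space of equal rank, or $SO(p+q)/SO(p)\times SO(q)$ with $p,q$ odd and $p+q\ge8$. Let $\Gamma$ be a graph with $n$ vertices, each of degree at least two, and let $0<\varepsilon<\frac12$. In time polynomial in $n$ and $1/\varepsilon$ one can construct $\psi:\mathcal H\to SU(N)$, with $N$ and the highest weights polynomially bounded, together with circles $T_1,\dots,T_n\subset\mathcal C$ and rational numbers $d>0$, $U_1$, such that:*

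1. *For each of the $2^n$ colourings $\sigma$ there is a local minimum $\phi_\sigma$ with*
$$\Big|\frac{32}{d}\big(V(\phi_\sigma)-V_0\big)-U_1+\frac83\operatorname{cut}(\sigma)\Big|\le\varepsilon .$$
2. *The $\phi_\sigma$ are pairwise gauge inequivalent, and the lowest is a global minimum.*
3. *At every global minimum, $\{i: T_i\text{ is unbroken}\}$ is one side of a maximum cut of $\Gamma$.*

*Consequently it is NP-hard to decide whether $\min V-V_0$ lies below a given number, and NP-hard to find the subgroup of $\mathcal C$ left unbroken by a true vacuum.*

Part A is an application of classical moment map theory. The new result is part B.

Hardness of vacuum problems was found by Denef and Douglas [9] for flux models, and by Halverson and Ruehle [10] for general scalar potentials. There the couplings are part of the input. Here the geometry is fixed, no coupling can be adjusted, and the only input is a representation of $\mathcal H$.

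## 1.3 Structure of the Paper

Chapter 2 gives the general form of the potential. In Chapter 3 it is reduced to a lattice potential that is the same for all the spaces of part B. Chapter 4 proves part A and exhibits a small model with a false vacuum. The models of part B are built in Chapter 5, and Chapter 6 states the limits of the result.

# 2. THE FORMALISM

*The notation is fixed and the known instability of the origin is recalled.*

## 2.1 Basic Definitions

Let $\mathcal G$ be compact and simply connected, and let $\mathcal H$ be the fixed group of an involution, which is connected. Write $\mathfrak g=\mathfrak h\oplus\mathfrak p$, and assume that $\mathfrak h$ contains no non-zero ideal of $\mathfrak g$. Let $\{e_a\}$ be a basis of $\mathfrak p$, orthonormal for minus the Killing form. The Lie algebra $\mathfrak y$ of $\mathcal Y$ carries an invariant inner product, which for unitary groups is $\operatorname{tr}A^*B$.

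The group $\mathcal C$ is the centraliser of $\psi(\mathcal H)$ in $\mathcal Y$. The scalar fields are the $\mathcal H$-equivariant linear maps $\phi:\mathfrak p\to\mathfrak y$. With $\phi_a=\phi(e_a)$, their potential is [3, 8]
$$V(\phi)=\frac14\sum_{a,b}\big\|[\phi_a,\phi_b]-\psi([e_a,e_b])\big\|^2 .$$

## 2.2 The Scalar Potential

On a symmetric space $\sum_a[[e_a,x],e_a]=x/2$ for $x\in\mathfrak p$. Put $\|\phi\|^2=\sum_a\|\phi_a\|^2$. Equivariance gives
$$\sum_{a,b}\langle[\phi_a,\phi_b],\psi([e_a,e_b])\rangle=\sum_{a,b}\langle\phi_b,\phi([[e_a,e_b],e_a])\rangle=\tfrac12\|\phi\|^2 .$$
Hence
$$4(V-V_0)=Q(\phi)-\|\phi\|^2,\qquad Q(\phi)=\sum_{a,b}\|[\phi_a,\phi_b]\|^2 . \tag{2}$$

The Cauchy-Schwarz inequality gives $\|\phi\|^4\le16V_0Q$, so $V$ attains its minimum. If there are any scalar fields, the origin is a strict local maximum.

In the equal rank case the involution is $\operatorname{Ad}\tau$, with $\tau$ central in $\mathcal H$. Then $\psi(\tau)\in\mathcal C$ sends $\phi$ to $-\phi$, so every non-zero minimum breaks $\mathcal C$.

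The form (1) holds only if $Q$ is a multiple of $\|\phi\|^4$. The remaining chapters study the actual shape of $Q$.

# 3. DIMENSIONAL REDUCTION

*For large representations of $\mathcal H$, the potential approaches a universal function on a square lattice.*

## 3.1 The Lie Algebra Decomposition

Let $\lambda\ne0$ be a dominant weight of $\mathcal H$, with stabiliser $\mathcal L\subset\mathcal H$. For a character $\gamma$ of $\mathcal L$, let $\mathfrak p^\gamma\subset\mathfrak p_{\mathbb C}$ be the subspace on which $\mathcal L$ acts through $\gamma$.

**Lemma 1.** *For each space of part B one can choose $\lambda$ and independent characters $\mu,\nu$ of $\mathcal L$ with the following property. For $\gamma\in\mathbb Z\mu+\mathbb Z\nu$, the space $\mathfrak p^\gamma$ is a line if $\gamma=\pm\mu,\pm\nu$, and is zero otherwise.*

*Proof.* In the equal rank case take $\lambda$ regular, so that $\mathcal L$ is a maximal torus. The weights of $\mathfrak p_{\mathbb C}$ are roots of $\mathfrak g$, each occurring once. As $\dim\mathfrak p>2$, they are not all proportional.

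Choose among them $\mu,\nu$ spanning a parallelogram of largest area. If $a\mu+b\nu$ is a weight with $a,b\in\mathbb Z$, maximality gives $|a|,|b|\le1$. Every weight takes the value $-1$ on $\tau$, so $a+b$ is odd. This leaves $\pm\mu,\pm\nu$.

For the odd Grassmannians, $\mathfrak p_{\mathbb C}=\mathbb C^p\otimes\mathbb C^q$ with $p\ge q$. Let $\epsilon_i,\epsilon_i'$ be the standard weights of the two factors.

- If $q=1$, take $\lambda=2\epsilon_1+\epsilon_2$, $\mu=\epsilon_1$, $\nu=\epsilon_2$. The remaining summand $\mathbb C^{p-4}$ contains no character, since $p-4\ge3$.
- If $q\ge3$, then $p\ge5$. Take $\lambda=\mu=\epsilon_1+\epsilon_1'$ and $\nu=\epsilon_1-\epsilon_1'$. The only other characters that can occur are $\pm\epsilon_1$, and these are not in $\mathbb Z\mu+\mathbb Z\nu$. ∎

## 3.2 The Lattice Potential

Let $S\subset\mathbb Z^2\cap[-r,r]^2$, $r\ge1$, be a set of *sites*. Attach to each site a Hermitian space $M_s$ of dimension one or two, and put $M=\bigoplus M_s$. Consider operators on $M$ with
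$$XM_s\subset M_{s+(1,0)},\qquad YM_s\subset M_{s+(0,1)} .$$
Put $\varrho=\|X\|^2+\|Y\|^2$, using Hilbert-Schmidt norms, and define
$$U=\|[X,X^*]\|^2+\|[Y,Y^*]\|^2+2\|[X,Y]\|^2+2\|[X,Y^*]\|^2-4\varrho . \tag{3}$$
This is the potential of the quiver gauge theory over $S^2\times S^2$ [11]. To compare it with (2), set
$$z_1=\frac{X-X^*}{\sqrt8},\quad z_2=\frac{i(X+X^*)}{\sqrt8},\quad z_3=\frac{Y-Y^*}{\sqrt8},\quad z_4=\frac{i(Y+Y^*)}{\sqrt8}, \tag{4}$$
and $z_a=0$ for $a>4$. The parallelogram law gives $Q(z)-\|z\|^2=U/8$.

## 3.3 Scalar Fields Analysis

Identify the site $(a,b)$ with the character $a\mu+b\nu$. For a large integer $t$, let $E_s$ be the irreducible $\mathcal H$-module of highest weight $\Lambda_s=t\lambda+s$, with unit highest vector $v_s$. Let $d$ be the dimension of the irreducible module of highest weight $t\lambda$. We take $\psi$ to be the representation
$$E=\bigoplus_{s\in S}E_s\otimes M_s ,$$
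with $\mathcal Y=U(E)$. Then $\mathcal C=\prod U(M_s)$.

The next lemma uses the idea of the coherent state classical limit [12]. The count of fields in it is a case of the multiplicity formula of [13]. We give a proof because we need the rate.

**Lemma 2.** *There is a constant $K$, depending only on the data of Lemma 1, such that for $t\ge Kr^K$ the scalar fields correspond linearly, bijectively and $\mathcal C$-equivariantly to the pairs $(X,Y)$. Moreover $U_t=32(V-V_0)/d$ satisfies*
$$|U_t-U|\le Kr^Kt^{-1/2}(1+\varrho)^2 . \tag{5}$$

*Proof.* **The intertwiners.** Fix sites $s,s'$. Let $\mathcal K$ be the space of highest vectors of weight $\Lambda_{s'}$ in $\mathfrak p_{\mathbb C}\otimes E_s$. The group $\mathcal L$ acts on $\mathcal K$ through the character $\Lambda_{s'}$. So orthogonal projection onto $\mathfrak p_{\mathbb C}\otimes v_s$ maps $\mathcal K$ into $\mathfrak p^{s'-s}\otimes v_s$.

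This map is injective. Indeed, $\mathfrak p_{\mathbb C}\otimes v_s$ generates the tensor product under the lowering operators, and $\mathcal K$ is orthogonal to their images. By Lemma 1, $\mathcal K=0$ unless $s$ and $s'$ are neighbours, and in that case $\dim\mathcal K\le1$.

For neighbours, take a unit vector $w\in\mathfrak p^{s'-s}$ and put $u=w\otimes v_s$. Let $\operatorname{Cas}$ be the Casimir operator of $\mathfrak h$, with eigenvalues $c(\Lambda)=(\Lambda,\Lambda+2\rho)$. With suitably normalised root vectors $e_\alpha$,
$$\langle u,\operatorname{Cas}u\rangle-c(\Lambda_{s'})=2\sum_{\alpha>0}|e_\alpha u|^2=2\sum_{\alpha>0}|e_\alpha w|^2=O(1). \tag{6}$$

Suppose that $u$ has a non-zero isotypic component of highest weight $\Lambda_{s'}+\beta$, with $\beta\neq0$. Then $\beta$ is a difference of weights of $\mathfrak p_{\mathbb C}$, so it lies in a fixed finite set. The component is an $\mathcal L$-eigenvector but not a highest vector. It is therefore not annihilated by some $e_\alpha$, where $\alpha>0$ is not a root of $\mathcal L$. Thus $\beta-\alpha$ is a sum of positive roots, possibly empty, and $(\lambda,\beta)\ge(\lambda,\alpha)>0$. It follows that
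$$c(\Lambda_{s'}+\beta)-c(\Lambda_{s'})=2t(\lambda,\beta)+O(r)$$
is at least a positive constant times $t$.

By (6), all such components together have squared norm $O(1/t)$. So $\mathcal K$ is spanned by a unit vector $k$ with
$$|k-u|=O(t^{-1/2}). \tag{7}$$

**The correspondence.** Regard $\phi$ as an intertwiner $\mathfrak p_{\mathbb C}\otimes E\to E$. Its block from $s$ to a neighbour $s'$ is $\Pi\otimes A$. Here $A:M_s\to M_{s'}$, and $\Pi^*$ is the equivariant isometry sending $v_{s'}$ to $k$.

Let $J:M\to E$ be the isometry $m\mapsto v_s\otimes m$ for $m\in M_s$, and put $z(x)=J^*\phi(x)J$. The corresponding block of $z(x)$ is $\langle k,u\rangle\langle w,x\rangle A$. So $\phi\mapsto z$ is a bijection onto the $\mathcal L$-equivariant maps $\mathfrak p_{\mathbb C}\to\operatorname{End}M$, and it respects adjoints. The maps that are anti-Hermitian on $\mathfrak p$ are exactly those of (4), in a basis with $e_1-ie_2\in\mathfrak p^\mu$ and $e_3-ie_4\in\mathfrak p^\nu$.

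**The estimate.** From now on the implied constants may be polynomial in $r$. In operator norm $\phi_a=O(\|z\|)$, and (7) gives $J^*\phi_a=z_aJ^*+O(t^{-1/2}\|z\|)$. Taking adjoints and composing,
$$\phi_aJ=Jz_a+O(t^{-1/2}\|z\|),\qquad[\phi_a,\phi_b]J=J[z_a,z_b]+O(t^{-1/2}\|z\|^2).$$
The operator $\Theta=\sum[\phi_a,\phi_b]^*[\phi_a,\phi_b]-\sum\phi_a^*\phi_a$ commutes with $\mathcal H$. By (2) and Schur's lemma,
$$4(V-V_0)=\operatorname{tr}\Theta=\sum_s\dim E_s\;\operatorname{tr}_{M_s}(J^*\Theta J).$$
Weyl's formula gives $\dim E_s=d\,(1+O(1/t))$. Together with $Q(z)-\|z\|^2=U/8$, this proves (5). ∎

**Simple gauge group.** Adding the summand $(\det E)^{-1}$ to $E$ makes $\psi$ take values in $SU(N)$. For large $t$ this adds no scalar fields, since the new weight is far from every $\Lambda_s$. To see this, pair with a root not orthogonal to $\lambda$. If there is no such root, the new weight is $-(\dim M)t\lambda+O(r^3)$. The group $\mathcal C$ and the function $V-V_0$ are unchanged.

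# 4. SYMMETRY BREAKING

*The vacuum over the two-sphere is shown to be unique, and a false vacuum is found over the product of two spheres.*

## 4.1 Case when $\mathcal G/\mathcal H=S^2$

Let $h\in i\mathfrak y$ be the image of $\operatorname{diag}(1,-1)$, and let $\mathfrak y_k\subset\mathfrak y_{\mathbb C}$ be the eigenspaces of $\operatorname{ad}h$. The group $\mathcal C$ is connected, with complexified Lie algebra $\mathfrak y_0$. A scalar field is an element $X\in\mathfrak y_2$, normalised as in (4), and
$$32V=\|\zeta\|^2,\qquad\zeta=h-[X,X^*].$$
The critical points are given by $[\zeta,X]=0$, that is, by $[[X,X^*],X]=2X$. They are thus $\mathfrak{sl}_2$-triples, as in [14].

*Proof of part A.* Assume $\mathfrak y_2\ne0$. Let $\delta\in\mathfrak y_2$ satisfy $[X^*,\delta]=0$. Replacing $X$ by $X+\delta$ changes $32V$ by
$$-2\langle[\zeta,\delta],\delta\rangle+\|[\delta,\delta^*]\|^2=-4\|\delta\|^2-2\|[X,\delta]\|^2+O(\|\delta\|^4).$$
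At a local minimum there is therefore no such $\delta\ne0$. Equivalently $[\mathfrak y_0,X]=\mathfrak y_2$, so the $\mathcal C_{\mathbb C}$-orbit of $X$ is Zariski open. There is at most one such orbit.

We now use Ness's uniqueness theorem [15]. For a unitary representation of a compact connected group, it concerns the critical points of the squared norm of the moment map on projective space. Two of them in one orbit of the complexified group lie in one orbit of the compact group.

Here the moment map is $[X,X^*]/\|X\|^2$, and $X$ is critical for its squared norm because $[[X,X^*],X]=2X$. So any two local minima are $\mathcal C$-conjugate up to a scalar. The identity $\|[X,X^*]\|^2=2\|X\|^2$ fixes the modulus of that scalar, and $\exp(i\mathbb Rh)\subset\mathcal C$ absorbs its phase. ∎

## 4.2 Case when $\mathcal G/\mathcal H=S^2\times S^2$

Here $J$ is unitary, and $32(V-V_0)=U$ exactly. A *link* is a pair of neighbouring sites. Its *strength* is the squared norm of the corresponding block of $X$ or $Y$.

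**Chains.** Consider a straight chain of $l$ one-dimensional sites, with strengths $p_1,\dots,p_{l-1}$, and put $p_0=p_l=0$. Its potential is
$$C_l(p)=\sum_{k=1}^l(p_k-p_{k-1})^2-4\sum_kp_k=-f(l)+D,$$
where
$$f(l)=\frac{l^3-l}3,\qquad D=\sum_{k=1}^l(\delta_k-\delta_{k-1})^2,\qquad\delta_k=p_k-k(l-k).$$
We call $D$ the *excess* of the chain. The Cauchy-Schwarz inequality gives
$$D\ge\frac{l\,\delta_k^2}{k(l-k)}\ge\frac{\delta_k^2}k,\qquad\Big|\frac{\partial C_l}{\partial p_k}\Big|\le\sqrt{8D}. \tag{8}$$

The *load* of a chain at a site is the sum of the strengths of its links there. Suppose that a horizontal and a vertical chain share a one-dimensional site, with loads $P^{\mathrm h}$ and $P^{\mathrm v}$. The mixed commutators in (3) then contribute $2P^{\mathrm h}P^{\mathrm v}$.

**A false vacuum.** Take $\mathcal Y=U(6)$, with the sites $(-1,0),(0,0),(1,0),(2,0),(0,\pm1)$. Then
$$U=C_4(p_1,p_2,p_3)+C_3(q_1,q_2)+2(p_1+p_2)(q_1+q_2).$$

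- At $p=(3,4,3)$, $q=(0,0)$, we have $U=-20$ and $\partial U/\partial q_k=10$.
- At $p=(0,0,1)$, $q=(2,2)$, we have $U=-10$, $\partial U/\partial p_1=4$ and $\partial U/\partial p_2=2$.

In each case the non-zero strengths minimise a strictly convex quadratic, and the vanishing ones have positive derivative. Both points are strict local minima modulo gauge. The second is a false vacuum, so (1) fails already for this model.

# 5. MODEL BUILDING

*A set of sites is associated with each graph. The low minima of $U$ are computed exactly and then carried over to $V$.*

## 5.1 The Model of a Graph

Number the vertices of $\Gamma$ by $1,\dots,n$ and its edges by $1,\dots,m$, so that $n\le m$. The symbol $\tilde O$ will hide factors polynomial in $m$. Let $L$ be a multiple of $10$, given by a fixed polynomial in $m$ large enough for the estimates below. Put $B=(n+1)L\ge50$.

For an edge $e$ joining $i<j$, put $a=iL+10e$ and $b=jL+10e$. Include in $S$:

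- the horizontal *line* $\{(x,a):-12B\le x\le b-2\}$, assigned to the vertex $i$;
- the vertical *line* $\{(b,y):a+2\le y\le12B\}$, assigned to the vertex $j$;
- two *bars* of $B$ sites each, starting at $o=(b-2,a+2)$, one running down and one running right;
- the single site $c=(b-1,a+1)$.

Each line ends on the third site of a bar. We call that site a *junction*, and the whole arrangement a *coupler*:

```
                          |  line of j
              o --- * --- J --- *  bar
              |     |
              * --- c
              |
 line of i ---J
              |
              *  bar
```

Add the mirror image of all these sites under $(x,y)\mapsto(y,x)$. The mirror image of a line is assigned to the same vertex.

Every horizontal line of a vertex meets every vertical line of that vertex. We call these sites *crossings*. A site common to two segments (lines or bars) that is neither a crossing nor a junction is an *overpass*. In particular each $o$ is an overpass. Take $\dim M_s=2$ at overpasses and $\dim M_s=1$ elsewhere.

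The segments lie in distinct even rows and distinct even columns, and their free ends lie outside $[0,B]^2$. Consequently:

- the only links are those of the segments and the two at each $c$;
- the only unit squares contained in $S$ are those with corners $o$ and $c$;
- no link joins two overpasses.

A line has between $11B$ and $13B$ sites. Its crossings lie within $10m$ of each other, at a distance between $L/2$ and $B$ from its junction.

## 5.2 The Potential at Fixed Strengths

At an overpass other than $o$, the two links of a segment give vectors $\alpha,\beta\in\mathbb C^2$. They contribute
$$\|\alpha\alpha^*-\beta\beta^*\|^2\ge(|\alpha|^2-|\beta|^2)^2,$$
and the mixed terms are non-negative. Both bounds are attained when the horizontal vectors lie along one axis of $\mathbb C^2$ and the vertical ones along the other. The two segments then do not interact.

In a coupler, let $p_k$ and $p_k'$ be the strengths along the vertical and horizontal bars, counted from $o$. Let $v,u\in M_o$ be the vectors of their first links. Let $x,y$ be the horizontal and vertical links at $c$, with strengths $\xi,\eta$. The unit square contributes the mixed terms
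$$2|u^*v-xy|^2+2|\bar xv-yu|^2 .$$
Minimise over the phases and over $\kappa=|u^*v|$, and collect the other terms containing $\xi$ or $\eta$. The result is
$$\begin{aligned}W={}&2\xi^2+2\eta^2-4\xi-4\eta+2\xi(p_1+p_2)+2\eta(p_1'+p_2')+2\xi\eta\\&+\min_{0\le\kappa\le\sqrt{p_1p_1'}}\big(2\kappa^2-8\kappa\sqrt{\xi\eta}\big).\end{aligned}$$
We have $W=0$ when $\xi=\eta=0$. Since the mixed terms are sums of squares,
$$W\ge2(\xi-1)^2+2(\eta-1)^2-4. \tag{9}$$

These minimisations are independent of each other. The least value of $U$ at given strengths is therefore
$$\bar U=\sum_{\text{segments}}C_l+2\sum_{\text{crossings, junctions}}P^{\mathrm h}P^{\mathrm v}+\sum_{\text{couplers}}W . \tag{10}$$

## 5.3 The Couplers

Let a chain of $l$ sites, called a *stem*, end at the junction of a bar. Count its strengths $q_k$ from the junction. The bar and stem together have potential
$$R=C_B(p)+C_l(q)+2q_1(p_2+p_3).$$
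Call the stem *short* if $2\le l\le B$, and *long* if $l\ge10B$. Put
$$R_0=\begin{cases}-f(B)-f(l-1)&\text{for a short stem},\\-f(l)-f(B-3)-2&\text{for a long stem}.\end{cases}$$
This is the minimum of $R$ subject to $q_1=0$ in the first case, and to $p_2=p_3=0$ in the second. Primes refer to the other bar of the coupler and its stem.

**Lemma 3.** *Suppose that each stem is short or long. Then $\min(R+R'+W)=R_0+R_0'+w$, where $w=0,\ -\frac23,\ -4$ according as none, one or both of the stems are long.*

*Proof.* Suppose first that $R\le R_0+4$, and apply (8).

For a short stem, the two excesses sum to at most $l(l-1)+4\le B^2$. Hence
$$p_2\ge2(B-2)-\sqrt2B\ge B/2,\qquad p_3\ge3(B-3)-\sqrt3B\ge B,$$
and $\partial R/\partial q_1\ge3B-\sqrt8B>0$.

For a long stem, the excesses sum to at most $f(B)-f(B-3)+2\le3B^2$. Hence $q_1\ge l-1-\sqrt3B\ge8B$, and $\partial R/\partial p_k\ge16B-\sqrt{24}B>0$ for $k=2,3$.

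Applied at a minimum of $R$ alone, these inequalities show that $\min R=R_0$.

Now take a minimum of $R+R'+W$. Its value is at most $R_0+R_0'$, so $W\le0$. By (9), $R\le R_0+4$, $R'\le R_0'+4$ and $\xi,\eta<3$. The function $W$ does not depend on $q_1$ or $p_3$, and is non-decreasing in $p_2$. So $q_1=0$ for a short stem, and $p_2=p_3=0$ for a long one.

For a long stem, minimising over the other strengths leaves $R=R_0+2(p_1-1)^2$. For a short stem, the bound $2\kappa^2-8\kappa\sqrt{\xi\eta}\ge-8\xi\eta$ gives
$$W-W|_{\xi=0}\ge\xi(2p_2-4-6\eta)\ge\xi(B-22),$$
so $\xi=0$. The same statements hold for the primed bar, with $\eta$ in place of $\xi$. Three cases remain.

- If both stems are short, then $\xi=\eta=0$ and $w=0$.
- If only the unprimed stem is long, then $w$ is the minimum of $2(p_1-1)^2+2\xi^2-4\xi+2\xi p_1$. This convex function has minimum $-\frac23$, at $p_1=\xi=\frac23$.
- If both are long, then (9) gives $w\ge-4$. Equality holds at $p_1=p_1'=\xi=\eta=\kappa=1$. ∎

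## 5.4 The Low Minima

Given a colouring $\sigma$, call a line of the vertex $i$ *on* if its direction is $\sigma_i$, and *off* otherwise. Let $F_\sigma$ be the set of configurations in which the off lines have zero load at all their crossings.

**The minimum on $F_\sigma$.** On this set an off line splits into the pieces left by deleting its crossings. This raises the minimum of its chain potential by
$$g=f(l)-\sum_{\text{pieces}}f(\text{length}).$$
If the $k$-th link of the line touches a crossing, then
$$g=f(l)-f(k)-f(l-k)+\tilde O(L^2)=lk(l-k)+\tilde O(L^2)\ge L^3 . \tag{11}$$

On $F_\sigma$, the function (10) is a sum of independent terms. These are free chains, and one expression $R+R'+W$ for each coupler. An on line is a long stem. The piece of an off line containing its junction is a short stem.

Let $U_*$ be the sum of the minima of the free chains and of all the $R_0$. In each mirror pair of lines exactly one is on, so $U_*$ does not depend on $\sigma$. It is an explicit integer, and
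$$U_*=-\sum_{\text{segments}}f(l)+g_{\rm tot}+\tilde O(L^2),\qquad g_{\rm tot}=\sum_{\text{horizontal lines}}g . \tag{12}$$

An edge $ij$ has two couplers. One joins a horizontal line of $i$ to a vertical line of $j$, and the other does the reverse. By Lemma 3 they contribute $-4+0$ if $\sigma_i\ne\sigma_j$, and $-\frac23-\frac23$ if $\sigma_i=\sigma_j$. With $U_1=U_*-\frac43m$,
$$\min_{F_\sigma}U=U_1-\tfrac83\operatorname{cut}(\sigma). \tag{13}$$

**Lemma 4.** *The set $\Omega=\{U\le U_*+1\}$ is a disjoint union of compact, relatively open, gauge-invariant sets $\Omega_\sigma$, one for each colouring. The minimum of $U$ on $\Omega_\sigma$ is (13).*

*Proof.* By (9), (10) and (12), on $\Omega$ we have
$$\sum D+2\sum P^{\mathrm h}P^{\mathrm v}\le g_{\rm tot}+\tilde O(L^2)=\tilde O(L^3). \tag{14}$$
The same formulae bound $\xi$ and $\eta$, so $\Omega$ is compact.

Put $\theta=L^{7/4}$. Call a line *live* if its load exceeds $\theta$ at each of its crossings. By (14), two perpendicular lines of one vertex cannot both be live. So each vertex has a direction in which none of its lines is live.

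A line that is not live has a link at a crossing with $p_k\le\theta$. By (8) and (11), its excess satisfies
$$D\ge lk(l-k)-2l\theta\ge g-\tilde O(L^{11/4}).$$
The lines in the directions just found therefore contribute at least $g_{\rm tot}-\tilde O(L^{11/4})$ to (14). One more line that is not live would add at least $L^3-\tilde O(L^{11/4})$, which is impossible.

So the live lines are exactly the on lines of one colouring $\sigma$. Let $\Omega_\sigma$ be the corresponding part of $\Omega$. Being live is an open, gauge-invariant condition. The $\Omega_\sigma$ thus partition $\Omega$ into relatively open sets, and each is compact.

A minimiser on $F_\sigma$ lies in $\Omega$, and its off lines are not live. It therefore lies in $\Omega_\sigma$.

Conversely, let $q$ be the strength of a link of an off line at a crossing. Throughout $\Omega_\sigma$, (8) and (14) give
$$\partial U/\partial q\ge2\theta-\tilde O(L^{3/2})\ge\theta . \tag{15}$$
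A minimiser on $\Omega_\sigma$ has $U<U_*+1$, so it is an interior point. By (15) it lies in $F_\sigma$. The two minima therefore agree. ∎

## 5.5 Proof of Part B

Apply Lemma 2 to the sites of Section 5.1, with $r=12B$.

**Large fields.** Let $\hat x$ act on $M_s$ as the first coordinate of $s$. Then $\|X\|^2=\operatorname{tr}(\hat x[X,X^*])$ and $\|\hat x\|^2\le18r^4$. The same holds for $Y$, so
$$U\ge\frac{\varrho^2}{36r^4}-4\varrho .$$
In particular $U\ge\varrho^2/(72r^4)$ for $\varrho\ge288r^4$. By (5) we can choose $t$, polynomial in $r$ and $1/\varepsilon$, so that
$$|U_t-U|\le\varepsilon\ \text{ for }\varrho\le300r^4,\qquad U_t>0\ \text{ for }\varrho\ge288r^4 .$$
Weyl's formula shows that $d$ and $N$ are then polynomially bounded. Since $U_*+1<0$, the set $\Omega$ lies in the region $\varrho<288r^4$.

**Statements 1 and 2.** Let $\phi_\sigma$ minimise $U_t$ on $\Omega_\sigma$. Its value is within $\varepsilon$ of (13). Also $U(\phi_\sigma)\le U_*+2\varepsilon<U_*+1$. So $\phi_\sigma$ is interior to $\Omega_\sigma$, and is a local minimum of $V$. The $\Omega_\sigma$ are disjoint and gauge invariant, so these minima are inequivalent.

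A global minimum of $U_t$ has negative value, and hence $\varrho<288r^4$. There $U\le\min U+2\varepsilon$. By Lemma 4 it lies in some $\Omega_\sigma$, and $\sigma$ is a maximum cut because $2\varepsilon<\frac83$.

**Statement 3.** Choose two consecutive crossings on a horizontal line of the vertex $i$. No overpass lies between them, since the bars start far from the diagonal and run away from it. Let $T_i$ multiply the spaces $M_s$ strictly between these crossings by a common phase. It fixes a configuration exactly when the two end links of this piece vanish.

Take a global minimum, lying in $\Omega_\sigma$.

If $\sigma_i=\mathrm h$, the line is live. Its consecutive strengths differ by at most $l+\sqrt D<\theta$. So the end links do not vanish, and $T_i$ is broken.

If $\sigma_i=\mathrm v$, the line is off. An end link lies on no unit square of $S$. The polynomial $U_t$ has degree four and is invariant under a separate phase at each site. It therefore depends on this link only through its strength $q$, and is quadratic in $q$.

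The quadratic $U_t-U$ is bounded by $\varepsilon$ on $[q,q+1]$, so its derivative there is at most $8\varepsilon$ in absolute value, by Markov's inequality. By (15), $\partial U_t/\partial q>0$, which forces $q=0$. Thus $T_i$ is unbroken.

**Hardness.** Finding the size of a maximum cut of an unweighted graph is NP-hard [16]. This remains so for minimum degree two, since deleting a leaf lowers the maximum cut by exactly one. The values (13) are spaced by $\frac83>2\varepsilon$, so $\min V-V_0$ determines the size of a maximum cut. By statement 3, the unbroken subgroup determines such a cut. ∎

# 6. CONCLUSIONS

Reduction over a symmetric space of equal rank breaks the gauge symmetry whenever it leaves any scalar fields. Over $S^2$ the vacuum is unique up to gauge, which is what remains of (1). Over every other such space the potential can have exponentially many false vacua. For example, when $\Gamma$ is an even cycle, all but two of the $2^n$ minima $\phi_\sigma$ are false. Unless P = NP, no polynomial-time rule can give the vacuum energy or the unbroken group from the embedding $\psi$, even over $S^4$ or $\mathbb{CP}^2$.

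These statements concern the tree-level potential of the $\mathcal G$-invariant fields and the group $\mathcal C$. Non-invariant Kaluza-Klein modes may destabilise a minimum or supply further massless vectors [7]. The hardness is asymptotic in $N$, and says nothing about one fixed gauge group.

Among the symmetric spaces with $\mathcal G$ simple, the theorem leaves open $SU(k)/SO(k)$ for $k\ge3$, $SU(2k)/Sp(k)$ for $k\ge2$ (which includes $S^5$), $E_6/Sp(4)$ and $E_6/F_4$. Part B cannot extend to all symmetric spaces. On a group manifold $\psi$ always extends to $\mathcal G$, and the minimum of $V$ is zero.
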